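\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On the size of two-query locally correctable codes\\ over large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a two-query locally correctable code of length $n$ over an alphabet $\Sigma$ has at most $|\Sigma|^{O(\log n)}$ codewords. This is tight up to the constant in the exponent. Bhattacharyya, Gopi and Tal proved the same bound for non-adaptive decoders that never err on an uncorrupted codeword and left the general case open; there the known bound for large alphabets was the estimate $|\Sigma|^{O(\sqrt n)}$ of Katz and Trevisan. Our proof adapts the method of spanning with few colors, which Conlon, Fox, Pham and Yepremyan used to study random Cayley graphs, and combines it with a concentration argument. As an application, we improve the exponent in the Katz--Trevisan bound for locally correctable codes with any fixed number of non-adaptive queries.
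\end{abstract}

\section{Introduction}

Given a finite alphabet $\Sigma$, a set $\cC\subseteq\Sigma^n$ is a \emph{$(q,\delta,\varepsilon)$-locally correctable code}, or \emph{$(q,\delta,\varepsilon)$-LCC}, if for each $c\in[n]$ there is a randomized decoder which reads at most $q$ entries of a word $y\in\Sigma^n$ and outputs $x_c$ with probability at least $1/2+\varepsilon$ whenever $y$ differs from $x\in\cC$ in at most $\delta n$ places. The decoder may be \emph{adaptive}, choosing each query in the light of earlier answers. For example, the linear maps $x:\mathbb{F}_2^d\to\mathbb{F}_2^r$ form a two-query LCC of length $n=2^d$ over $\Sigma=\mathbb{F}_2^r$, since $x_c=x_a+x_{a+c}$ for every $a$. This \emph{Hadamard code} has $|\Sigma|^{\log_2n}$ codewords.

The subject of this paper is whether any two-query LCC can be substantially larger. Regard $\delta$ and $\varepsilon$ as fixed for the moment. For bounded alphabets the answer is no: Kerenidis and de Wolf~\cite{KdW}, following work of Goldreich, Karloff, Schulman and Trevisan~\cite{GKST} on linear codes, showed that $\log|\cC|\le|\Sigma|^{O(1)}\log n$ (see also~\cite{WdW}). This says nothing once $|\Sigma|\ge n$. In that range, the best general estimate we know of is the bound $\log|\cC|=O(\sqrt n\log|\Sigma|)$, proved for non-adaptive decoders by Katz and Trevisan~\cite{KT}.

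Bhattacharyya, Gopi and Tal~\cite{BGT} obtained the optimal bound $\log|\cC|=O(\log n\log|\Sigma|)$ for \emph{zero-error} codes, those with a non-adaptive decoder that is always right when $y=x$. They left open the problem of whether this assumption is needed. Our main result shows that it is not. We first state this result and discuss its proof, and then turn to codes with more queries. Throughout, logarithms are natural unless a base is indicated, $n,|\Sigma|\ge2$, $0<\delta\le1$ and $0<\varepsilon\le1/2$.

\subsection{Codes with two queries}

The following theorem assumes neither that the code is linear nor that the decoder is non-adaptive.

\begin{thm}\label{main}
There is an absolute constant $C$ such that every $(2,\delta,\varepsilon)$-LCC $\cC\subseteq\Sigma^n$ satisfies
\[
\log|\cC|\le\frac{C}{\varepsilon^2\delta}\,\log n\,\log\frac{|\Sigma|}{\delta}.
\]
\end{thm}

For fixed $\delta$ and $\varepsilon$, the Hadamard code shows that this has the right order of magnitude. The dependence on $\delta$ is also correct over a wide range. Writing $h$ arbitrary Hadamard codewords side by side gives a $(2,1/(8h),1/4)$-LCC of length $h2^d$ with $|\Sigma|^{hd}$ codewords, which matches Theorem~\ref{main} whenever $\delta\ge\max(n^{-1/2},|\Sigma|^{-1})$.

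One reason for interest in large alphabets is their role in private information retrieval. In a two-server scheme built from a two-query code, the questions have about $\log n$ bits and the answers about $\log|\Sigma|$ bits. It is enough for this purpose that the code be \emph{locally decodable}, meaning that each bit of a $k$-bit message can be recovered locally. Dvir and Gopi~\cite{DG} constructed two-query locally decodable codes with $\log n+\log|\Sigma|=k^{o(1)}$. Theorem~\ref{main} implies that no locally correctable code comes close to this, as was shown for zero-error codes in~\cite{BGT}.

\begin{cor}
For fixed $\delta$ and $\varepsilon$, every $(2,\delta,\varepsilon)$-LCC in $\Sigma^n$ with $2^k$ codewords satisfies $\log n+\log|\Sigma|=\Omega(\sqrt k)$.
\end{cor}

\subsubsection*{Spanning with few colors}

Our starting point is the method by which Conlon, Fox, Pham and Yepremyan~\cite{CFPY} bound the clique number of random Cayley graphs. By exposing colors one at a time, they show that a properly edge-colored $K_n$ with at most $Kn$ colors has a sequence of $O(K\log n)$ colors such that every vertex is reached from a fixed root along a path whose colors form a subsequence~\cite[Corollary~1.6]{CFPY}. Sets with few colors therefore have short descriptions, and so there are few such sets.

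A codeword $x$ also gives rise to an edge-colored graph: draw an edge of color $a$ from $c$ to $b$ if the decoder correctly computes $x_c$ from $x_a$ and $x_b$. Once $x_a$ is known, information passes backwards along the edges of color $a$. However, this graph is directed, it need not be connected, and many edges of one color may enter the same vertex. The following version of the spanning result allows for all of this.

\begin{thm}\label{spanning}
Let $\Gamma$ be a directed graph on $n\ge2$ vertices, with loops allowed and with edges colored from $[n]$, in which every vertex has exactly $r\ge1$ outgoing edges, with distinct colors and distinct ends. Let $t=\lceil32(n/r)\log n\rceil$ and choose $s_1,\dots,s_t\in[n]$ independently and uniformly at random. With probability at least $3/4$, there is a set $Z$ of at most $t$ vertices such that every vertex has a directed walk to $Z$ whose colors form a subsequence of $s_t,\dots,s_1$.
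\end{thm}

For a zero-error code the graph does not depend on $x$, so the entries of $x$ at $s_1,\dots,s_t$ and on $Z$ determine $x$. The proof in~\cite{BGT} is also a propagation argument of this kind. When the decoder can err, we do not know which of its computations are correct, and saying so along a spanning forest may take $\Omega(n)$ bits. Here the subsequence condition is what helps. It leaves only $n^{O(1)}$ candidate walks from each position, and hence $n^{O(1)}$ candidates for each symbol. This reduces Theorem~\ref{main} to alphabets of polynomial size.

Such alphabets are still far too large for~\cite{KdW}, and we treat them by a second argument. We pass to a large subcode on which a wide class of quadratic functions is concentrated and consider the position whose symbol is hardest to guess. Its decoder defines an edge-colored graph on position--symbol pairs, and a count of colors in this graph shows that a bounded number of guesses suffices.

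\subsection{Codes with more queries}

For $q$ non-adaptive queries, the bound of Katz and Trevisan~\cite{KT} is $\log|\cC|=O(n^{1-1/q}\log|\Sigma|)$. Better bounds are known for bounded alphabets~\cite{AGKM,KdW} and for linear codes~\cite{AG,IS,KM,Wo}, but we are not aware of an improvement to the exponent for general LCCs over arbitrary alphabets. The nearly linear dependence on $1/\delta$ in Theorem~\ref{main} provides one.

\begin{thm}\label{more}
For fixed $q\ge3$, $\delta$ and $\varepsilon$, every $(q,\delta,\varepsilon)$-LCC $\cC\subseteq\Sigma^n$ with a non-adaptive decoder satisfies
\[
\log|\cC|=O\Big(n^{1-\frac1{q-1}}(\log n)^{\frac1{q-1}}\log(n|\Sigma|)\Big).
\]
\end{thm}

\paragraph{Organization of the paper.} Section~\ref{sec:first} contains a weak form of Theorem~\ref{main}, which suffices for alphabets of polynomial size. In Section~\ref{sec:span}, we prove Theorem~\ref{spanning} and use it to complete the proof of Theorem~\ref{main}. Theorem~\ref{more} is deduced in Section~\ref{sec:more}, and we close with some remarks and questions.

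\section{Counting codewords}\label{sec:first}

The aim of this section is the following first estimate.

\begin{thm}\label{weak}
There is an absolute constant $C$ such that every $(2,\delta,\varepsilon)$-LCC $\cC\subseteq\Sigma^n$ satisfies
\[
\log|\cC|\le\frac{C}{\varepsilon^2\delta}\,\log(n|\Sigma|)\,\log\frac{|\Sigma|}{\delta}.
\]
\end{thm}

In proving either this result or Theorem~\ref{main}, we may assume that
\begin{equation}\label{eq:m}
\delta\le1/4\qquad\text{and}\qquad m:=\lfloor\delta n/2\rfloor\ge128\log(2n).
\end{equation}
Indeed, lowering $\delta$ to $1/4$ affects only the constant, while if the second condition fails, then $n=O(\delta^{-1}\log n)$ and the trivial bound $|\cC|\le|\Sigma|^n$ is enough. Note that \eqref{eq:m} gives $m\ge\delta n/4$. We also fix a symbol of $\Sigma$ and call it $0$.

\subsection{From decoders to checks}

A \emph{check} is a triple $(a,b,f)$ with $a\in[n]$, $b:\Sigma\to[n]$ and $f:\Sigma^2\to\Sigma$. On a word $x$, it reads the positions $a$ and $b(x_a)$ and outputs $f(x_a,x_{b(x_a)})$. After adding idle queries if necessary, a two-query decoder is a probability distribution on checks that always read two distinct positions.

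We call $\cX\subseteq\Sigma^n$ \emph{$m$-checkable} if each $c\in[n]$ can be assigned $m$ checks in such a way that, for every $x\in\cX$, there are at least $m/32$ of them which output $x_c$ on $x$ and which between them read no position of $x$ twice. The checks are the same for all $x$, but which of them are successful may depend on $x$.

\begin{lem}\label{checks}
Under \eqref{eq:m}, every $(2,\delta,\varepsilon)$-LCC $\cC$ has an $m$-checkable subset of size at least $|\cC|/2$.
\end{lem}

\begin{proof}
Draw a check from the decoder for $c$ and \emph{mask} each of its two queries independently with probability $1/2$. In place of a masked query, the check reads a uniformly random position chosen in advance, discards the answer and continues as though the original query had returned $0$. The result is again a check. Assign $m$ independent checks of this kind to each $c$.

Fix $x\in\cC$ and $c$. Go through the checks for $c$ in order, keeping a check if, on $x$, it outputs $x_c$ and reads two distinct positions outside the set $E$ of positions read by the checks already kept. At each step, $|E|+1\le\delta n$. Let $y$ be obtained from $x$ by setting the entries in $E$ to $0$. With probability at least $1/2$, the next check, before masking, outputs $x_c$ on $y$. Given this, with probability $1/4$ the masked queries are precisely those of its queries on $y$ that fall in $E$. In that case, the masked check outputs $x_c$ on $x$ and its unmasked queries avoid $E$. Given both events, each replacement position lies in $E$ or equals the other position read with probability at most $(|E|+1)/n\le1/4$.

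Thus each check is kept with conditional probability at least $1/16$. By the Chernoff bound, fewer than $m/32$ are kept with probability at most $e^{-m/128}\le1/(2n)$. Each $x$ therefore satisfies the requirement for all $c$ with probability at least $1/2$, and the lemma follows by averaging.
\end{proof}

\subsection{Concentrated subcodes}

The next lemma is a relative of the pinning lemma~\cite{Mo,RT}, of Austin's decomposition into concentrated measures~\cite{Au} and of the reweighting argument of Barak, Kothari and Steurer~\cite{BKS}. The potential in its proof is the von Neumann entropy, which also underlies the bound of Kerenidis and de Wolf~\cite{KdW}.

\begin{lem}\label{vectors}
Let $(u_x)_{x\in\cX}$ be a finite nonempty family of unit vectors in $\mathbb{R}^N$ and let $\lambda>0$. There is $\cY\subseteq\cX$ with $|\cY|\ge N^{-\lambda}|\cX|$ such that the following holds for $X$ uniform in $\cY$. If $M$ is a symmetric matrix with $0\preceq M\preceq I$ and $Q=\langle u_X,Mu_X\rangle$, then, for all $\zeta>0$,
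\[
\PP\big(|\sqrt Q-\sqrt{\E Q}|\ge\zeta\big)\le6e^{-\lambda\zeta^2}.
\]
\end{lem}

\begin{proof}
For nonempty $\cY\subseteq\cX$, let $\rho_{\cY}$ be the average of $u_xu_x^{\mathsf T}$ over $\cY$. This matrix is positive semidefinite with trace $1$, so $S(\rho_{\cY})=-\tr\rho_{\cY}\log\rho_{\cY}$ lies in $[0,\log N]$. Choose $\cY$ to maximize $\log|\cY|-\lambda S(\rho_{\cY})$. Comparison with $\cX$ gives $|\cY|\ge N^{-\lambda}|\cX|$. Write $\rho=\rho_{\cY}$. By restricting to the span of $(u_x)_{x\in\cY}$, we may assume that $\rho$ is positive definite.

For $\alpha$ positive semidefinite with trace $1$, put $D(\alpha)=\tr\alpha(\log\alpha-\log\rho)$. We recall a standard lower bound for this quantity. Let $(e_i)$ and $(e'_j)$ be orthonormal eigenbases of $\alpha$ and $\rho$, with eigenvalues $\alpha_i$ and $\rho_j$. The numbers $w_{ij}=\langle e_i,e'_j\rangle^2$ form a doubly stochastic matrix, and $a\log(a/b)\ge2a-2\sqrt{ab}$ for $a\ge0$ and $b>0$. Hence, with $\|\cdot\|_F$ the Frobenius norm,
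\[
D(\alpha)=\sum_{i,j}w_{ij}\Big(\alpha_i\log\frac{\alpha_i}{\rho_j}-\alpha_i+\rho_j\Big)\ge\sum_{i,j}w_{ij}\big(\sqrt{\alpha_i}-\sqrt{\rho_j}\big)^2=\|\alpha^{1/2}-\rho^{1/2}\|_F^2.
\]
Since $\sqrt{\tr M\alpha}=\|M^{1/2}\alpha^{1/2}\|_F$ and $M^{1/2}$ is a contraction, it follows that
\begin{equation}\label{eq:klein}
D(\alpha)\ge\big(\sqrt{\tr M\alpha}-\sqrt{\tr M\rho}\big)^2.
\end{equation}

Now split $\cY$ into nonempty parts $\cY'$ and $\cY''$ of relative sizes $p$ and $1-p$, with matrices $\rho'$ and $\rho''$. By maximality, $\lambda(S(\rho)-S(\rho'))\le-\log p$ and $\lambda(S(\rho)-S(\rho''))\le-\log(1-p)$. As $\rho=p\rho'+(1-p)\rho''$, we obtain
\begin{align*}
\lambda\big(pD(\rho')+(1-p)D(\rho'')\big)&=\lambda\big(S(\rho)-pS(\rho')-(1-p)S(\rho'')\big)\\
&\le-p\log p-(1-p)\log(1-p)\le p\log(e/p).
\end{align*}
Since $D(\rho'')\ge0$, this gives $p\le e^{1-\lambda D(\rho')}$.

Take $\cY'$ to be either of the events $\sqrt Q\ge\sqrt{\E Q}+\zeta$ and $\sqrt Q\le\sqrt{\E Q}-\zeta$. Neither is all of $\cY$, and we may ignore one that is empty. As $\tr M\rho'=\E[Q\mid\cY']$ and $\tr M\rho=\E Q$, inequality \eqref{eq:klein} yields $D(\rho')\ge\zeta^2$. So each event has probability at most $e^{1-\lambda\zeta^2}$.
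\end{proof}

To apply this to codes, let $\Omega=[n]\times\Sigma$. For $x\in\Sigma^n$, let $V(x)=\{(i,x_i):i\in[n]\}\subseteq\Omega$ and let $\xi(x)\in\{0,1\}^\Omega$ be the indicator vector of $V(x)$. By a \emph{quadratic} we mean an expression
\[
F(x)=w_\emptyset+\sum_{e\subseteq\Omega,\ |e|\in\{1,2\}}w_e\prod_{v\in e}\xi_v(x)
\]
with real coefficients. The \emph{weight} of $v\in\Omega$ is $d(v)=\sum_{e\ni v}|w_e|$, and we write $d_F(x)=\sum_{v\in V(x)}d(v)$.

We say that $\cY\subseteq\Sigma^n$ is \emph{$(m,\kappa)$-concentrated} if the following holds for $X$ uniform in $\cY$ and all $\Delta>0$ and $0<\eta\le1$. Whenever $F$ is a quadratic with all weights at most $\Delta$ and with $\E d_F(X)\le\Delta m$,
\begin{equation}\label{eq:conc}
\PP\big(|F(X)-\E F(X)|\ge\eta\Delta m\big)\le12e^{-\eta^2\kappa/36}.
\end{equation}

\begin{cor}\label{subcode}
For all $m,\kappa>0$, every nonempty $\cX\subseteq\Sigma^n$ has an $(m,\kappa)$-concentrated subset of size at least $(n|\Sigma|)^{-\kappa n/m}|\cX|$.
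\end{cor}

\begin{proof}
Apply Lemma~\ref{vectors} with $u_x=\xi(x)/\sqrt n$ and $\lambda=\kappa n/m$. Given $F$, write $F-w_\emptyset=\langle\xi,A\xi\rangle$, where $A_{vv}=w_{\{v\}}$ and $A_{uv}=w_{\{u,v\}}/2$ for $u\ne v$. Let $R$ be the diagonal matrix of weights. Diagonal dominance gives $-R\preceq A\preceq R$, so $M_\pm=(R\pm A)/(2\Delta)$ satisfy $0\preceq M_\pm\preceq I$. For $Q_\pm=\langle u_X,M_\pm u_X\rangle$, we have
\[
F(X)-w_\emptyset=\Delta n(Q_+-Q_-)\qquad\text{and}\qquad\E Q_++\E Q_-=\frac{\E d_F(X)}{\Delta n}\le\frac mn.
\]
Put $\zeta=(\eta/6)\sqrt{m/n}$. Except with probability $12e^{-\eta^2\kappa/36}$, both signs satisfy $|\sqrt{Q_\pm}-\sqrt{\E Q_\pm}|<\zeta$, and then $|Q_\pm-\E Q_\pm|<3\zeta\sqrt{m/n}=\eta m/(2n)$. This proves \eqref{eq:conc}.
\end{proof}

\subsection{Short lists}

We next show that a checkable concentrated family behaves as though its alphabet were bounded. It is essential here that every position has a decoder, since we will use the decoder of the least predictable one.

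\begin{lem}\label{lists}
There is an absolute constant $C_0$ such that the following holds. Let $1\le m\le n$, $\gamma=m/(128n)$ and $\kappa\ge C_0\log(|\Sigma|/\gamma)$. Suppose that $\cY\subseteq\Sigma^n$ is $m$-checkable and $(m,\kappa)$-concentrated, and let $X$ be uniform in $\cY$. Then there are sets $L_1,\dots,L_n\subseteq\Sigma$ of size at most $512$ such that, with probability at least $1-\gamma$, fewer than $m/64$ positions $i$ have $X_i\notin L_i$.
\end{lem}

\begin{proof}
Let $L_i$ be a smallest set with $\PP(X_i\notin L_i)\le\gamma$, and call $x$ \emph{typical} if fewer than $m/64$ positions have $x_i\notin L_i$. The number of such positions is a quadratic $F$ with weights at most $1$, with $d_F=F$ and with mean at most $m/128$. By \eqref{eq:conc}, $X$ is typical with probability at least $1-\gamma/2$ if $C_0$ is large. It remains to bound $L=\max_i|L_i|$. Fix $c$ with $|L_c|=L$.

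Define an edge-colored multigraph on $\Omega$ as follows. For each of the $m$ checks $(a,b,f)$ assigned to $c$, each $\sigma\in L_a$ with $b(\sigma)\ne a$ and each $\sigma'\in L_{b(\sigma)}$, join $(a,\sigma)$ to $(b(\sigma),\sigma')$ by an edge of color $f(\sigma,\sigma')$. For any word $x$, a single check contributes at most one edge inside $V(x)$, at most $L$ edges with first endpoint in $V(x)$ and at most $L$ edges with second endpoint in $V(x)$. So $V(x)$ spans at most $m$ edges and the degrees of its vertices sum to at most $2mL$.

Let $\deg_\tau(v)$ be the degree of $v$ in color $\tau$, let $\Delta=640$, and call $v$ \emph{$\tau$-heavy} if $\deg_\tau(v)>\Delta$. Set
\[
h_\tau(x)=\sum_{v\in V(x)}\min(\deg_\tau(v),\Delta),
\]
and let $e_\tau(x)$ be the number of edges of color $\tau$ inside $V(x)$ that have no $\tau$-heavy endpoint. Then $\sum_\tau h_\tau(x)\le2mL$ and $\sum_\tau e_\tau(x)\le m$. Call $\tau$ \emph{popular} if $\E h_\tau(X)>4m$ or $\E e_\tau(X)>m/256$. There are at most $L/2+256$ popular colors.

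Suppose that $x\in\cY$ is typical and $x_c=\tau$. The successful checks for $c$ read disjoint pairs of positions, so fewer than $m/64$ of them read a position with $x_i\notin L_i$. Hence $V(x)$ contains a matching of at least $m/64$ edges of color $\tau$. It also contains at most $h_\tau(x)/\Delta$ vertices that are $\tau$-heavy, so
\[
e_\tau(x)+h_\tau(x)/\Delta\ge m/64.
\]
Thus $h_\tau(x)\ge5m$ or $e_\tau(x)\ge m/128$. If $\tau$ is unpopular, one of $h_\tau(x)$ and $e_\tau(x)$ therefore exceeds its mean by at least $m/256$.

Both $h_\tau$ and $e_\tau$ are quadratics $F$ with weights at most $\Delta$ and $d_F\le h_\tau$. For unpopular $\tau$, we have $\E h_\tau(X)\le\Delta m$, so \eqref{eq:conc} applies with $\eta=1/(256\Delta)$. Summing over $\tau$ gives
\[
\PP(X_c\text{ is unpopular})\le\gamma/2+24|\Sigma|e^{-\eta^2\kappa/36}\le\gamma
\]
for $C_0$ large. By the minimality of $L_c$, we conclude that $L\le L/2+256$, that is, $L\le512$.
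\end{proof}

With the lists in hand, we return to the original decoder to single out one symbol at each position.

\begin{proof}[Proof of Theorem~\ref{weak}]
Assume \eqref{eq:m}, so that $\gamma=m/(128n)\ge\delta/512$, and let $\kappa=C_1\varepsilon^{-2}\log(|\Sigma|/\delta)$ for a large absolute constant $C_1$. Lemma~\ref{checks} and Corollary~\ref{subcode} give an $m$-checkable, $(m,\kappa)$-concentrated set $\cY\subseteq\cC$ with
\[
|\cC|\le2(n|\Sigma|)^{\kappa n/m}|\cY|.
\]
It suffices to show that $|\cY|=1$. Let $X$ be uniform in $\cY$. Take the lists $L_i$ from Lemma~\ref{lists} and add $0$ to each, so that $|L_i|\le\ell:=513$. With probability at least $1-\gamma$, the word $X$ is typical, meaning again that fewer than $m/64$ of its entries lie outside their lists.

Fix $c$. Say that a check $(a,b,f)$ \emph{may read} $i$ if $i\in\{a\}\cup b(L_a)$, and let $\pi(i)$ be the probability that a check drawn from the decoder for $c$ may read $i$. Since $\sum_i\pi(i)\le\ell+1$, the set $E=\{i:\pi(i)>(\ell+1)/m\}$ has size at most $m$. Obtain $y(x)$ from $x$ by replacing $x_i$ with $0$ whenever $i\in E$ or $x_i\notin L_i$, and define
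\[
F_\tau(x)=m\cdot\PP(\text{the decoder for $c$ outputs $\tau$ on }y(x)).
\]
If $x\in\cC$ is typical, then $y(x)$ differs from $x$ in at most $2m\le\delta n$ places, so $F_{x_c}(x)\ge(1/2+\varepsilon)m$.

We now verify that \eqref{eq:conc} applies to $F_\tau$. For $\sigma\in L_i$, the indicator of $y(x)_i=\sigma$ is constant if $i\in E$. Otherwise, it equals $\xi_{(i,\sigma)}(x)$ if $\sigma\ne0$ and $1-\sum_{\sigma'\in L_i\setminus\{0\}}\xi_{(i,\sigma')}(x)$ if $\sigma=0$. The indicator that a given check outputs $\tau$ on $y(x)$ is a sum of at most $\ell^2$ products of two such expressions, at distinct positions. It is therefore a quadratic whose coefficients have total absolute value at most $\ell^4$, and it involves only positions outside $E$ that the check may read. Averaging over the check, $F_\tau$ is a quadratic whose weights are at most $\Delta:=\ell^4(\ell+1)$ and sum to at most $2\ell^4m\le\Delta m$.

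By \eqref{eq:conc} with $\eta=\varepsilon/\Delta$ and the choice of $\kappa$, with probability at least $1-\gamma$ we have $|F_\tau(X)-\E F_\tau(X)|<\varepsilon m$ for all $\tau\in\Sigma$. If $X$ is also typical, then $X_c$ is a symbol $\tau$ with $\E F_\tau(X)>m/2$. As $\sum_\tau F_\tau=m$, there is only one such symbol, say $x^*_c$. Thus $\PP(X_c\ne x^*_c)\le2\gamma$.

This holds for every $c$, so the expected distance from $X$ to $x^*$ is at most $2\gamma n\le\delta n/128$. By Markov's inequality, more than half of $\cY$ lies within distance $\delta n$ of $x^*$. But at most one codeword can do so, since a decoder run on $x^*$ cannot output two different symbols each with probability greater than $1/2$. Hence $|\cY|=1$.
\end{proof}

\section{Spanning with few colors and improved counting}\label{sec:span}

The bound in Theorem~\ref{weak} is quadratic in $\log|\Sigma|$ when $\Sigma$ is very large. In this section, we remove the extra factor.

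\subsection{Exposing random colors}

As in~\cite{CFPY}, we expose colors one at a time and follow the growth of the set that each vertex can reach. Since the coloring is not proper, the set reached from $c$ may stop growing while it is still small. When this happens, it overlaps substantially with the sets reached from the out-neighbors of $c$, so a suitably biased random root is likely to land in it. We therefore expose one root along with each color.

\begin{proof}[Proof of Theorem~\ref{spanning}]
Let $B_j(c)$ be the set of ends of walks from $c$ whose colors form a subsequence of $s_j,\dots,s_1$. Thus $B_0(c)=\{c\}$. If $c$ has an edge of color $s_j$ to $b$, then $B_j(c)=B_{j-1}(c)\cup B_{j-1}(b)$, and if $c$ has no outgoing edge of that color, then $B_j(c)=B_{j-1}(c)$.

At step $j$, we also pick a uniformly random vertex $v$ and then a uniformly random $z_j\in B_{j-1}(v)$. Let $Z_j=\{z_1,\dots,z_j\}$ and define
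\[
g_j(c)=\begin{cases}1/|B_j(c)|&\text{if }B_j(c)\cap Z_j=\emptyset,\\0&\text{otherwise.}\end{cases}
\]
We will show that $G_j=\max_c\E g_j(c)$ satisfies $G_j\le(1-r/(8n))G_{j-1}$.

Condition on the first $j-1$ steps, write $B=B_{j-1}$ and $g=g_{j-1}$, and fix $c$. For each out-neighbor $b$ of $c$, put $\beta_b=|B(c)\cap B(b)|/|B(b)|$. Let $\varphi_b=1/|B(c)\cup B(b)|$ if this union avoids $Z_{j-1}$ and $\varphi_b=0$ otherwise, so that $\varphi_b\le g(c)$. The out-neighbors are distinct, so $z_j\in B(c)$ with probability at least $\sum_b\beta_b/n$. The colors of the outgoing edges are also distinct, and each equals $s_j$ with probability $1/n$. The conditional expectation of $g_j(c)$ is therefore bounded above by each of
\begin{equation}\label{eq:two}
g(c)-\frac1n\sum_b\beta_bg(c)\qquad\text{and}\qquad g(c)-\frac1n\sum_b\big(g(c)-\varphi_b\big).
\end{equation}

We claim that every out-neighbor $b$ satisfies
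\begin{equation}\label{eq:gain}
\beta_bg(c)+g(c)-\varphi_b\ge\frac{g(c)}2-\frac{g(b)}4.
\end{equation}
This is clear if $\beta_b\ge1/2$ or $\varphi_b=0$. Otherwise, both $B(c)$ and $B(b)$ avoid $Z_{j-1}$, and the Cauchy--Schwarz inequality gives
\[
\varphi_b\le\frac1{|B(c)|+|B(b)|/2}\le\frac{(2/3)^2}{|B(c)|}+\frac{(1/3)^2}{|B(b)|/2}=\frac49g(c)+\frac29g(b),
\]
which again implies \eqref{eq:gain}. Averaging the two bounds in \eqref{eq:two}, using \eqref{eq:gain} and taking expectations, we get
\[
\E g_j(c)\le\Big(1-\frac r{4n}\Big)\E g_{j-1}(c)+\frac1{8n}\sum_b\E g_{j-1}(b)\le\Big(1-\frac r{8n}\Big)G_{j-1}.
\]

Since $G_0=1$, it follows that $G_t\le n^{-4}$. If $B_t(c)$ avoids $Z_t$, then $g_t(c)\ge1/n$, so this has probability at most $n^{-3}$. Hence $Z=Z_t$ meets every $B_t(c)$ with probability at least $1-n^{-2}\ge3/4$.
\end{proof}

\subsection{Reducing the alphabet}

A \emph{box} is a set of the form $\Lambda(1)\times\dots\times\Lambda(n)\subseteq\Sigma^n$, and the sets $\Lambda(c)$ are its \emph{sides}.

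\begin{lem}\label{boxes}
If $1\le m\le n$, then every $m$-checkable set $\cX\subseteq\Sigma^n$ can be covered by $(n|\Sigma|)^{O((n/m)\log n)}$ boxes whose sides have size at most $n^{1029}$.
\end{lem}

\begin{proof}
Let $r=\lceil m/32\rceil$ and $t=\lceil32(n/r)\log n\rceil$, and fix $x\in\cX$. For each $c$, take $r$ of its checks that output $x_c$ on $x$ and read no position twice. For each such check $(a,b,f)$, draw an edge of color $a$ from $c$ to $b(x_a)$. The resulting graph satisfies the hypothesis of Theorem~\ref{spanning}. Let $s_1,\dots,s_t$ be random as in that theorem.

To count candidate walks, set $W_0(c)=1$ and
\[
W_j(c)=W_{j-1}(c)+\sum_{(a,b,f):\,a=s_j}W_{j-1}(b(x_a)),
\]
where the sum is over all checks for $c$ with first query $s_j$, whether or not they are correct on $x$. Each of the $m$ checks appears with probability $1/n$, independently of $s_1,\dots,s_{j-1}$. By induction,
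\[
\E W_t(c)\le(1+m/n)^t\le e\,n^{1024}.
\]
By Markov's inequality, with probability at least $3/4$ we have $W_t(c)\le4e\,n^{1025}\le n^{1029}$ for all $c$. We may thus fix $s_1,\dots,s_t$ and a set $Z$ for which both this bound and the conclusion of Theorem~\ref{spanning} hold.

The \emph{fingerprint} of $x$ consists of the sequence $s_1,\dots,s_t$, the set $Z$ and the entries of $x$ at all these positions. There are at most $(n|\Sigma|)^{2t}$ fingerprints. From the fingerprint alone, define $\Lambda_0(c)=\{x_c\}$ for $c\in Z$ and $\Lambda_0(c)=\emptyset$ otherwise, and then
\[
\Lambda_j(c)=\Lambda_{j-1}(c)\cup\bigcup_{(a,b,f):\,a=s_j}\big\{f(x_a,\sigma):\sigma\in\Lambda_{j-1}(b(x_a))\big\},
\]
with the union over the same checks as before. Comparing the two recurrences gives $|\Lambda_t(c)|\le W_t(c)$.

Finally, if $c$ has a walk to $Z$ whose colors form a subsequence of $s_j,\dots,s_1$, then $x_c\in\Lambda_j(c)$. This is immediate for $j=0$. For $j\ge1$, either the colors form a subsequence of $s_{j-1},\dots,s_1$, or the first edge comes from a check with $a=s_j$ that is correct on $x$, and in both cases the claim follows by induction. Hence $x$ lies in the box with sides $\Lambda_t(c)$.
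\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume \eqref{eq:m}. If $|\Sigma|\le n^{1029}$, the result follows from Theorem~\ref{weak}. Otherwise, by Lemmas~\ref{checks} and~\ref{boxes}, there is a box containing a subcode $\cC'\subseteq\cC$ with
\[
\log|\cC|\le\log|\cC'|+O(\delta^{-1}\log n\log|\Sigma|).
\]
Enlarge each side to have exactly $n^{1029}$ symbols and identify it with a common alphabet $\Sigma'$. Running the original decoders on words in this box, with any output outside the relevant side replaced arbitrarily, shows that $\cC'$ is a $(2,\delta,\varepsilon)$-LCC over $\Sigma'$. Since $|\Sigma'|=n^{1029}\le|\Sigma|$, Theorem~\ref{weak} gives $\log|\cC'|=O(\varepsilon^{-2}\delta^{-1}\log n\log(|\Sigma|/\delta))$, which completes the proof.
\end{proof}

\section{More than two queries}\label{sec:more}

Katz and Trevisan~\cite{KT} reveal a random set of positions that is large enough to contain all $q$ queries of some run of the decoder. We only need it to contain $q-2$ of them.

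\begin{proof}[Proof of Theorem~\ref{more}]
Implied constants may depend on $q$, $\delta$ and $\varepsilon$, and we assume that $n$ is large. In this proof, a check is a list of $q$ distinct positions together with a function of the entries there.

We begin with the smoothing step of~\cite{KT}. At most $\delta n$ positions are read by the decoder for $c$ with probability greater than $q/(\delta n)$. Feed it the symbol $0$ instead of reading these, and pad with uniformly random idle queries to reach $q$ distinct positions. This gives a random check which reads each position with probability $O(1/n)$ and outputs $x_c$ with probability at least $1/2+\varepsilon$ on each $x\in\cC$.

For each $c$, sample $m=\lfloor\alpha n\rfloor$ such checks and delete any that shares a position with an earlier one. If the constant $\alpha>0$ is small enough, each check is deleted with conditional probability at most $\varepsilon/8$. Fix $x\in\cC$. With probability $1-e^{-\Omega(n)}$, at most $\varepsilon m/4$ checks are deleted and at least $(1/2+3\varepsilon/4)m$ of those sampled are correct on $x$. We are then left with $\Omega(n)$ disjoint checks, of which a proportion at least $1/2+\varepsilon/2$ are correct on $x$.

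Let $p=(\log n/n)^{1/(q-1)}$ and place each position in a set $U$ independently with probability $p$. Retain a check if its first $q-2$ positions lie in $U$. The remaining checks for $c$ are retained independently with probability $p^{q-2}$, and $np^{q-2}\ge n^{1/(q-1)}$. By the Chernoff bound, with probability $1-o(1)$ we have $|U|\le2pn$ and every $c$ retains $\Omega(np^{q-2})$ checks, of which a proportion at least $1/2+\varepsilon/4$ are correct on $x$. Fix an outcome for which this holds for at least half of the codewords, and divide these codewords into at most $|\Sigma|^{2pn}$ classes according to their entries on $U$.

Within a class, a uniformly random retained check can be evaluated with two queries. As the retained checks for $c$ are disjoint, each corrupted entry affects at most one of them. So each class is a $(2,\delta',\varepsilon/8)$-LCC with $\delta'=\Omega(p^{q-2})$. Theorem~\ref{main} now gives
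\[
\log|\cC|=O\big(pn\log|\Sigma|+p^{2-q}\log n\log(n|\Sigma|)\big)=O\big(pn\log(n|\Sigma|)\big).\qedhere
\]
\end{proof}

\section{Concluding remarks}

\noindent{\bf The success probability.} The advantage $\varepsilon$ plays no part in Lemmas~\ref{checks}, \ref{lists} and~\ref{boxes}, and is needed only to pass from short lists to single symbols. Some assumption of this kind is necessary, since guessing recovers any entry of any word in $\{0,1\}^n$ with probability $1/2$.

\vspace{3mm}

\noindent{\bf The dependence on $\delta$.} The factor $\log(|\Sigma|/\delta)$ in Theorem~\ref{main} arises because we require each list in Lemma~\ref{lists} to miss its symbol with probability $O(\delta)$. We do not know whether it can be replaced by $\log|\Sigma|$ in general. This would make a difference only when $|\Sigma|$ is smaller than every fixed power of $1/\delta$.

\vspace{3mm}

\noindent{\bf Three queries.} Kothari and Manohar~\cite{KM} proved that linear three-query LCCs over a fixed finite field have dimension $(\log n)^{O(1)}$; see also Alrabiah and Guruswami~\cite{AG}. For nonlinear codes over arbitrary alphabets, Theorem~\ref{more} gives only $\log|\cC|\le n^{1/2+o(1)}\log|\Sigma|$. It would be interesting to decide whether such codes always have at most $|\Sigma|^{(\log n)^{O(1)}}$ codewords.

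\end{document}
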